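\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Endo-trivial modules and Klein-four Sylow subgroups]
{Endo-trivial modules and Klein-four Sylow 2-subgroups:\\
a short proof of a theorem of Koshitani and Lassueur}
\author{Claude}
\date{Autonomous unpublished manuscript}

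\begin{abstract}
Let $G$ be a finite group with a Klein-four Sylow $2$-subgroup $P$.
Koshitani and Lassueur proved that, in characteristic $2$, the Green
correspondent of a one-dimensional $N_G(P)$-module affords an irreducible
character, and that its block determines whether it is endo-trivial. Their
proof rests on the list of source algebras of Klein-four blocks, and so on the
classification of finite simple groups. We give a short proof which uses
neither. The criterion for endo-triviality follows from textbook results, and
one of its two conditions always holds. Irreducibility follows from one
induction on $|G|$, whose only deep ingredients are the odd order theorem and
the Gorenstein--Walter theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $k$ be an algebraically closed field of
characteristic $p>0$. A $kG$-module $M$ is \emph{endo-trivial} when
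$\End_k(M)$ is the direct sum of the trivial module and a projective module.
A main step in classifying these modules is to decide which Green
correspondents of one-dimensional modules for a Sylow normalizer are
endo-trivial. For $p=2$ and a Klein-four Sylow subgroup $P$, Koshitani and
Lassueur \cite{KL1} settled this in terms of blocks of centralizers of
involutions. They also found that all these Green correspondents afford
irreducible characters.

Their proof transports modules and generalized decomposition numbers along a
Puig equivalence with a block of $P$, $\fA_4$ or $\fA_5$. The equivalence is
provided by a theorem of Craven, Eaton, Kessar and Linckelmann \cite{CEKL},
which depends on the classification of finite simple groups; see \cite{KeLi}
for a recent comment on this dependence. B\"ohmler's description of the trivial
source characters in Klein-four blocks \cite{Bo} relies on the same theorem.

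The purpose of this note is to prove \cite[Theorem 1.1]{KL1} directly, in the
following slightly sharper form. The notation is explained in \S2.

\begin{thm}\label{main}
Suppose that $p=2$ and that a Sylow $2$-subgroup $P$ of $G$ is a Klein-four
group. Let $V$ be the $kG$-Green correspondent of a one-dimensional
$kN_G(P)$-module, and let $B$ be the block containing $V$.
\begin{enumerate}
\item[\rm(a)] The module $V$ has a unique lift to a trivial source
$\cO G$-lattice, and the character of this lattice lies in $\Irr(B)$.
\item[\rm(b)] The block $B$ is of principal type. For $1\ne u\in P$, let $B_u$
be the unique block of $C_G(u)$ with ${B_u}^G=B$, and let $\phi_u$ be its unique
irreducible Brauer character. Then $V$ is endo-trivial if and only if
$\phi_u(1)=1$ for all such $u$.
\item[\rm(c)] If $V$ is endo-trivial, then so is every module in $B$ which is the
Green correspondent of a one-dimensional $kN_G(P)$-module.
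\end{enumerate}
\end{thm}

\begin{rem}
In \cite{KL1}, being of principal type is one of the two conditions in the
criterion (b). As it always holds, that criterion follows from ours. Uniqueness
in (a) refers to trivial source lifts, as in \cite[\S2]{KL1}. Other lifts exist
already for $G=P$.
\end{rem}

We obtain (b) and (c) by restricting $V$ to $C_G(u)$, without using (a) or any
classification theorem. Part (a) is a consequence of the next statement.

\begin{thm}\label{brick}
Let $p$ and $G$ be as in Theorem {\rm\ref{main}}. Then $\End_{kG}(V)=k$ for every
indecomposable trivial source $kG$-module $V$ of odd dimension.
\end{thm}

Once projective representations are allowed, this can be proved by induction on
$|G|$, removing one abelian normal subgroup of odd order at a time. The point is
that $P$ has exponent $2$, so that it stabilizes a maximal isotropic subgroup for
the commutator form. The induction ends essentially at $\PSL_2(q)$, where a
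dimension count suffices. It is not free of deep group theory, since it needs
the theorems of Feit--Thompson and Gorenstein--Walter. But it needs no other
part of the classification, and no source algebras, Dade groups or
decomposition numbers.

Several ideas come from earlier work. The inductive step is a form of Fong's
reductions \cite{Fong}, and isotropic subgroups are a classical tool in this
setting \cite{Is}. Clifford theory is combined with the theorems of Walter or
Gorenstein--Walter by Craven \cite{Cr} for algebraic modules, by Koshitani and
Lassueur \cite{KL2} for endo-trivial modules, and by Koshitani, Lassueur, Tuvay
and Y{\i}lmaz \cite{KLTY} for blocks of maximal defect with dihedral defect
groups of order at least $8$. The last two papers are the closest to ours. They
control $O_{2'}(G)$ by quoting, respectively, a theorem of Navarro and Robinson
and the fact that sources of simple modules of $p$-solvable groups are torsion
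in the Dade group. Our isotropic subgroup takes the place of these results.
Lemma \ref{psl} adapts the known splitting of the heart of the projective cover
of the trivial module \cite{We,AC}. The count in Lemma \ref{basis} underlies the
criterion of Lassueur and Malle \cite{LM}. The use of the Burry--Carlson--Puig
theorem in Proposition \ref{local} is familiar from the study of Brauer
indecomposability \cite{KKM}.

In \S2 we fix notation and list the standard facts that we need. Theorem
\ref{brick} is proved in \S3. The local analysis of $V$ is carried out in \S4,
and \S5 assembles the proof of Theorem \ref{main}.

\section{Notation and Preliminaries}

From now on $p=2$. We fix a $2$-modular system $(K,\cO,k)$ which splits all
subgroups of $G$, with $k$ algebraically closed as in \cite{KL1}. All modules
are finitely generated. A \emph{trivial source} module is a direct summand of a
permutation module. The idempotent in $kG$ of a block $B$ is written $1_B$. For
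a $2$-subgroup $Q$, the Brauer homomorphism $\Br_Q\colon (kG)^Q\to kC_G(Q)$
deletes the terms outside $C_G(Q)$. A block $B$ with defect group $P$ is of
\emph{principal type} if $\Br_Q(1_B)$ is a block idempotent of $kC_G(Q)$ for
every $Q\le P$.

\subsection{Trivial source modules and blocks}
Besides the Green correspondence, we use the following facts. See
\cite[\S27]{Th} for (a), \cite[Corollary 3.11.4]{Be} for (b),
\cite[Theorem 3.12.3]{Be} for (c), and \cite[Chapter 5]{NT} for (d) and (e).

\begin{lem}\label{std}
Let $P$ be a Sylow $2$-subgroup of $G$ and let $Q\le P$.
\begin{enumerate}
\item[\rm(a)] A $kG$-module is a trivial source module if and only if its
restriction to $P$ is a permutation module. Direct summands of permutation
$kP$-modules are permutation modules.
\item[\rm(b)] A trivial source $kG$-module $M$ has a unique lift to a trivial
source $\cO G$-lattice. If $\chi_M$ denotes its character, then
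$\dim\Hom_{kG}(M,M')=\langle\chi_M,\chi_{M'}\rangle$ for all trivial source
modules $M$ and $M'$.
\item[\rm(c)] {\rm(Burry--Carlson--Puig)} If $M$ is an indecomposable $kG$-module
and $\Res^G_{N_G(Q)}M$ has an indecomposable summand $U$ with vertex $Q$, then
$M$ has vertex $Q$ and Green correspondent $U$.
\item[\rm(d)] {\rm(Brauer)} We have $\Br_Q(1_B)\ne0$ if and only if $Q$ lies in a
defect group of $B$. The map $\Br_Q$ gives a bijection from the block idempotents
of $kG$ with defect group $Q$ to those of $kN_G(Q)$ with defect group $Q$.
\item[\rm(e)] For $u\in P$, a block $b$ of $C_G(u)$ satisfies $b^G=B$ if and only
if $\Br_{\langle u\rangle}(1_B)1_b=1_b$. A block of a $2$-nilpotent group has
only one simple module.
\end{enumerate}
\end{lem}

We also need an easy case of Nagao's theorem.

\begin{lem}\label{nagao}
Let $M$ be a $kG$-module in a block $B$, and let $Q$ be a $2$-subgroup of $G$. If
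$Q$ acts trivially on a direct summand $U$ of $\Res^G_{N_G(Q)}M$, then
$\Br_Q(1_B)$ acts as the identity on $U$.
\end{lem}

\begin{proof}
Let $\pi\colon M\to U$ be a $kN_G(Q)$-linear projection and let $m\in U$. The
function $g\mapsto\pi(gm)$ on $G$ is constant on the orbits of $Q$ under
conjugation, and the orbits outside $C_G(Q)$ have even length. Hence
$m=\pi(1_Bm)=\Br_Q(1_B)m$.
\end{proof}

\subsection{Projective representations}\label{proj}
Let $A=\End_k(V)$ for a vector space $V$. By the Skolem--Noether theorem, an
action of $G$ on the algebra $A$ is the same as a projective representation
$\rho\colon G\to\PGL(V)$. We write $\tilde g\in\GL(V)$ for a lift of $\rho(g)$.
For $H\le G$, the algebra $A^H$ of fixed points is the centralizer of the
$\tilde h$ with $h\in H$. We use two observations.

First, if $|H|$ is odd, then the span of these $\tilde h$ is a quotient of a
twisted group algebra of $H$. By Maschke's theorem it is semisimple, and so is
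its centralizer $A^H$.

Secondly, if $\mathrm H^1(H,k^\times)$ and $\mathrm H^2(H,k^\times)$ vanish, then
$\rho|_H$ lifts to exactly one homomorphism $H\to\GL(V)$, and we regard $V$ as a
$kH$-module in this way. This applies to every $2$-group $H$, because $k^\times$
is uniquely $2$-divisible.

\section{Trivial source modules for groups with Klein-four Sylow subgroups}

\begin{hypo}
In the rest of the paper, $P$ is a Sylow $2$-subgroup of $G$, and
$P\cong C_2\times C_2$.
\end{hypo}

Here are the two group-theoretic results on which Theorem \ref{brick} depends.

\begin{thm}\label{groups}
\leavevmode
\begin{enumerate}
\item[\rm(a)] {\rm(Feit--Thompson \cite{FT})} Groups of odd order are solvable.
\item[\rm(b)] {\rm(Gorenstein--Walter \cite{GW})} If $O_{2'}(G)=1$, then $G$ has a
normal subgroup $L$ of odd index such that either $L=P$, or $L\cong\PSL_2(q)$
with $q\equiv\pm3\pmod 8$ and $q>3$.
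\end{enumerate}
\end{thm}

Part (b) is the case $|P|=4$ of \cite[Theorem 1]{GW}, where we take $L=P$ for
$G\cong\fA_4$. We recall some classical properties of these groups $L=\PSL_2(q)$;
see \cite[II.8, V.25.7]{Hu} and \cite[\S38]{Do}. We have $N_L(P)\cong\fA_4$. The
group $L$ is perfect with Schur multiplier of order $2$, so
$\mathrm H^1(L,k^\times)$ and $\mathrm H^2(L,k^\times)$ vanish. Let $d$ be the
least degree of a non-trivial irreducible character of $L$. A Borel subgroup has
order $q(q-1)/2$; let $H$ be its largest subgroup of odd order. Then
\[
(d,\ |L:H|)=
\begin{cases}
\bigl((q-1)/2,\ q+1\bigr)&\text{if } q\equiv3\pmod 8,\\
\bigl((q+1)/2,\ 2(q+1)\bigr)&\text{if } q\equiv5\pmod 8.
\end{cases}
\]
In both cases $|L:H|\le4d$.

\begin{lem}\label{psl}
Let $L$ be as in Theorem {\rm\ref{groups}(b)}, and let $V$ be an indecomposable
trivial source $kL$-module of odd dimension. Then $\End_{kL}(V)=k$, and $V$ has
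at most two conjugates under $\Aut(L)$, up to isomorphism.
\end{lem}

\begin{proof}
We may assume that $V$ is non-trivial, so that $L\ne P$. Write
$N=N_L(P)=P\rtimes\langle t\rangle$ with $t$ of order $3$, and let $k_\omega$ and
$k_{\bar\omega}$ be the non-trivial one-dimensional $kN$-modules. Since $V$ has
odd dimension, it has vertex $P$. It is therefore one of the Green correspondents
$V_\omega$ and $V_{\bar\omega}\cong V_\omega^*$ of these two modules. This proves
the second claim.

We now bound $\dim V$. Let $Y=k[L/H]$, with augmentation $\varepsilon\colon Y\to k$,
and let $s\in\ker\varepsilon$ be the sum of all cosets. The group $P$ acts freely
on $L/H$ with an odd number of orbits. Let $y_0$ be the sum of a set of
representatives of these orbits, and put $y=y_0+ty_0+t^2y_0$. Then
\[
ty=y,\qquad \varepsilon(y)=1,\qquad \sum_{g\in P}gy=s\ne0 .
\]
Thus $F=kPy$ is a $kN$-submodule of $Y$, isomorphic to $kP$ with $t$ acting by
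conjugation. If $J$ is the radical of $kP$, then $F\cap\ker\varepsilon=Jy$ and
$ks=J^2y$.

Consider the $kL$-module $M=\ker\varepsilon/ks$. Its restriction to $N$ has the
submodule $Jy/J^2y\cong k_\omega\oplus k_{\bar\omega}$, with quotient
$\ker\varepsilon/Jy\cong Y/F$. This quotient is a projective $kN$-module, because
$Y$ and $F$ are free over $kP$. So $k_\omega$ and $k_{\bar\omega}$ are direct
summands of $\Res^L_NM$. By Lemma \ref{std}(c), $V_\omega\oplus V_{\bar\omega}$ is a
direct summand of $M$, whence
\[
2\dim V\le|L:H|-2<4d .
\]

Finally, $V$ is a summand of $\Ind_N^Lk_\omega$ or of $\Ind_N^Lk_{\bar\omega}$, so
$\Hom_{kL}(k,V)=0$. By Lemma \ref{std}(b), the character $\chi_V$ has no trivial
constituent. As $\chi_V(1)<2d$, it is irreducible, and hence $\End_{kL}(V)=k$.
\end{proof}

Theorem \ref{brick} is the special case of the next proposition in which $\rho$
comes from a linear representation.

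\begin{prop}\label{induction}
Let $\rho\colon G\to\PGL(V)$ be a projective representation, and put
$A=\End_k(V)$. Suppose that
\begin{enumerate}
\item[\rm(i)] $\dim V$ is odd,
\item[\rm(ii)] $V$ is a permutation $kP$-module, and
\item[\rm(iii)] the algebra $A^G$ is local.
\end{enumerate}
Then $A^G=k$.
\end{prop}

\begin{proof}
We use induction on $|G|$.

\smallskip
{\bf Case 1:} $O_{2'}(G)\ne1$. Let $R\le O_{2'}(G)$ be a minimal normal subgroup
of $G$. By Theorem \ref{groups}(a), it is an elementary abelian $r$-group for an
odd prime $r$. Let $D$ be the semisimple algebra spanned by the $\tilde x$ with
$x\in R$. By (iii), $G$ permutes the central primitive idempotents of $D$
transitively. Let $e$ be one of them and let $T\ge R$ be its stabilizer. As $A^R$
is the centralizer of $D$, we can write
\[
eV=W\otimes U,\qquad eD=\End_k(W),\qquad eA^R=\End_k(U).
\]
Then $\dim V=|G:T|\dim W\dim U$, so all three factors are odd. In particular we
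may choose $e$ so that $P\le T$.

The group $T/R$ acts on $\End_k(U)$. The algebra $A^R$ is the direct product of
the $|G:T|$ conjugates of $eA^R$, so
\[
A^G\cong\End_k(U)^{T/R}.
\]
Thus the projective representation of $T/R$ on $U$ satisfies (i) and (iii). By
induction, it remains only to show that $U$ is a permutation $kP$-module.

For $x,y\in R$ define $c(x,y)\in k^\times$ by
$\tilde x\tilde y=c(x,y)\tilde y\tilde x$. This is a $G$-invariant alternating
bicharacter of $R$. Let $S\le R$ be maximal among the $P$-invariant subgroups with
$c(S,S)=1$, and let $S^\perp=\{x\in R\mid c(S,x)=1\}$. Since $P$ consists of
commuting elements of order at most $2$, the $\mathbb F_rP$-module $S^\perp$ is
spanned by common eigenvectors for $P$. For such an eigenvector $x$, the subgroup
$S\langle x\rangle$ is $P$-invariant and $c$ is trivial on it, so $x\in S$. Hence
$S^\perp=S$.

Let $D_0$ be the commutative semisimple algebra spanned by the $\tilde x$ with
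$x\in S$. Under conjugation by $S$, each $\tilde x$ with $x\in R$ is an eigenvector
with character $c(-,x)$. As $S^\perp=S$, it follows that $D_0$ is its own
centralizer in $D$. Therefore $e\in D_0$, and $eD_0$ is the algebra of all diagonal
matrices with respect to some basis of $W$. The group $P$ permutes its primitive
idempotents. Their number $\dim W$ is odd, so $P$ fixes one of them, say $i$.

Now $iV$ is a direct summand of the $kP$-module $V$, and hence a permutation
module. Since $i$ has rank one on $W$, multiplication by $i$ is a $P$-equivariant
algebra isomorphism $\End_k(U)\to\End_k(iV)$. By the uniqueness of lifts in
\S\ref{proj}, we have $U\cong iV$ as $kP$-modules, as required.

\smallskip
{\bf Case 2:} $O_{2'}(G)=1$. Take $L$ as in Theorem \ref{groups}(b). By
\S\ref{proj} and (ii), $V$ is a trivial source $kL$-module. Since the lift of
$\rho|_L$ is unique, $\tilde g$ maps each $kL$-summand of $V$ to a summand
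isomorphic to its $g$-conjugate.

Let $\bar A$ be the quotient of $A^L=\End_{kL}(V)$ by its radical. Its simple
factors correspond to the isomorphism classes of indecomposable $kL$-summands of
$V$. As $|G:L|$ is odd, the map $A^G\to\bar A^{G/L}$ is surjective, so
$\bar A^{G/L}$ is local. Hence $G/L$ permutes these classes transitively. It
follows that the number of classes is odd, and that all the summands have the same
dimension, which is odd by (i). By Lemma \ref{psl} there is just one class, and
$A^L\cong\Mat_m(k)$ for some $m$. By \S\ref{proj}, applied to the group $G/L$ of
odd order, $A^G=(A^L)^{G/L}$ is semisimple. Being local, it equals $k$.
\end{proof}

\section{Green correspondents of one-dimensional modules over $N_G(P)$}

This section is independent of the results of \S3. Put $N=N_G(P)$. Let $\lambda$
be a one-dimensional $kN$-module, let $V$ be its Green correspondent, and let $B$
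be the block of $V$. Then $V$ is a trivial source module with vertex $P$, and $B$
has defect group $P$. Fix a basis $X$ of $V$ which is permuted by $P$.

\begin{lem}\label{basis}
The group $P$ has exactly one fixed point on $X$, so $\dim V$ is odd. The module
$V$ is endo-trivial if and only if $|X^u|=1$ for every $1\ne u\in P$.
\end{lem}

\begin{proof}
By the Green correspondence, $\Res^G_NV$ is the direct sum of $\lambda$ and
modules whose vertices are proper subgroups of $P$. So $\Res^G_PV$ has exactly one
trivial summand, and $X^P=\{x_0\}$ for some $x_0$. As $\dim V$ is odd,
$\End_k(V)=k\oplus E$, where $E$ consists of the maps of trace zero. Thus $V$ is
endo-trivial if and only if $E$ is projective, that is, free over $kP$. But
$\Res^G_PE$ is isomorphic to the permutation module on
$(X\times X)\setminus\{(x_0,x_0)\}$, and $u$ has $|X^u|^2-1$ fixed points on this
set.
\end{proof}

\begin{lem}\label{type}
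The block $B$ is of principal type.
\end{lem}

\begin{proof}
Let $e$ be the block idempotent of $kC_G(P)$ which acts as the identity on
$\lambda$. It is $N$-stable, hence central in $kN$. By Lemma \ref{std}(d),
$\Br_P(1_B)$ is a block idempotent of $kN$, and it lies in $kC_G(P)$. By Lemma
\ref{nagao}, it also acts as the identity on $\lambda$. So $e\Br_P(1_B)\ne0$, and
this product equals both $e$ and $\Br_P(1_B)$.

Next let $Q=\langle u\rangle$ have order $2$, and put $C=C_G(u)=N_G(Q)$. Write
$\Br_Q(1_B)=b_1+\dots+b_n$ as a sum of block idempotents of $kC$. The defect groups
of each $b_j$ contain the central subgroup $Q$. They are not equal to $Q$, for
otherwise Lemma \ref{std}(d) would give $b_j=\Br_Q(1_{B'})$ for a block $B'\ne B$,
contradicting $1_B1_{B'}=0$. So each $b_j$ has defect group $P$, and the
$\Br_P(b_j)$ are non-zero orthogonal central idempotents of $kC_G(P)$. Their sum
is the block idempotent $e$, whence $n=1$.
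\end{proof}

Fix $1\ne u\in P$ and put $C=C_G(u)$. No automorphism of $P$ of order $3$ fixes
$u$, so Burnside's transfer theorem gives $C=H\rtimes P$ with $H=O_{2'}(C)$. By
Lemmas \ref{type} and \ref{std}(e), there is a unique block $B_u$ of $C$ with
${B_u}^G=B$. Its idempotent is $\Br_{\langle u\rangle}(1_B)$, and it has a unique
irreducible Brauer character $\phi_u$.

\begin{prop}\label{local}
We have $|X^u|=\phi_u(1)$.
\end{prop}

\begin{proof}
Decompose $\Res^G_CV$ into indecomposable modules. A summand with vertex $Q$ is a
direct summand of $\Ind_Q^Ck$. As $u$ is central in $C$, this summand is trivial
over $\langle u\rangle$ if $u\in Q$, and free over $\langle u\rangle$ otherwise.
Let $U$ be the sum of the summands of the first kind. Then $\dim U=|X^u|$, which is
odd, and $U$ lies in $B_u$ by Lemma \ref{nagao}. It suffices to show that $U$ is
simple.

By Lemma \ref{std}(c), no summand of $U$ has vertex $\langle u\rangle$. So each
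indecomposable summand of $U$ has vertex $P$, and contributes a trivial summand to
$\Res^G_PV$. By Lemma \ref{basis}, $U$ is therefore indecomposable.

Consequently $P$ permutes the homogeneous components of $\Res^C_HU$ transitively.
Their number is a power of $2$ dividing $\dim U$, so $\Res^C_HU\cong S^m$ with $S$
simple and $m$ odd. The group $P/\langle u\rangle$ of order $2$ acts on
$\End_{kH}(U)\cong\Mat_m(k)$ through conjugation by a matrix $j$ with $j^2=1$. The
centralizer of $j$ is the local algebra $\End_{kC}(U)$, so $j$ has a single Jordan
block. This forces $m\le2$. Hence $m=1$, and $U$ is simple.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The trivial source lift of $V$ exists and is unique by Lemma \ref{std}(b), and
it belongs to $B$ because $V$ does. By Lemma \ref{basis}, $\dim V$ is odd. So
Theorem \ref{brick} and Lemma \ref{std}(b) give
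$\langle\chi_V,\chi_V\rangle=\dim\End_{kG}(V)=1$.

(b) The first assertion is Lemma \ref{type}. The criterion follows from Lemma
\ref{basis} and Proposition \ref{local}.

(c) The numbers $\phi_u(1)$ in (b) depend only on $B$.
\end{proof}

\end{document}
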